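# Unique irreducible representatives of twisted and virtual links up to concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperberg and Bourgoin proved that every virtual or twisted link has a unique irreducible representative in a thickened surface. We prove the corresponding theorem for concordance, where the surface may change through an arbitrary 3-manifold. Every concordance class has an irreducible representative that is unique up to diffeomorphism and ordinary concordance in one fixed thickened surface. Every other representative is concordant to it over a compression body. The case of knots of genus zero is a theorem of Boden and Nagel. We also show that every virtually slice knot is slice in a thickened handlebody, which answers a question of Rushworth.

## 1. Introduction

### Setting

For a manifold $N$, let $E(N)$ be its orientation $I$-bundle, where $I=[-1,1]$. The total space is canonically oriented, and a local diffeomorphism $f$ induces an orientation-preserving bundle map $E(f)$. The *shadow* of a subset of $E(N)$ is its projection to $N$.

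A *link* is a pair $(\Sigma,L)$, where $\Sigma$ is a closed surface and $L\subset\operatorname{int}E(\Sigma)$ is a nonempty ordered oriented link meeting every component of $E(\Sigma)$. The surface may be disconnected or non-orientable. If it has $c$ components, its *Euler genus* is $g(\Sigma)=2c-\chi(\Sigma)$. Twisted links are such pairs up to isotopy, diffeomorphism and stabilization [B].

A *stable concordance* from $(\Sigma_0,L_0)$ to $(\Sigma_1,L_1)$ consists of:

- a compact 3-manifold $W$, with $\Sigma_0\sqcup\Sigma_1$ identified with a union of components of $\partial W$;
- disjoint properly embedded annuli in $E(W)$, the $k$-th joining the $k$-th components of $L_0$ and $L_1$ compatibly with their orientations.

We identify $E(W)|_{\Sigma_i}$ with $E(\Sigma_i)$ using the inward normal for $i=0$ and the outward normal for $i=1$. Any other components of $\partial W$ are called *empty*. They are needed so that removing a crosscap is a stable concordance. The case $W=\Sigma\times[0,1]$ is ordinary concordance in $E(\Sigma)\times[0,1]$.

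In the *oriented version*, all surfaces and 3-manifolds are oriented, all identifications respect orientations, and $E(N)=N\times I$. Empty components can then be filled with handlebodies, so stable concordance is the usual virtual concordance [CKS, T].

Our proofs apply to both versions. The annuli may be taken smooth throughout or locally flat throughout. All 3-manifolds and maps between them are smooth.

Diagrams are identified when their ribbon neighbourhoods are, as for the abstract links of [B]. The *Carter surface* of a diagram is its ribbon neighbourhood capped with discs. To *erase* a crossing is to make it virtual, that is, to separate the two bands there.

### Previous results

- Kuperberg [K] proved that a virtual link has a unique irreducible representative. Bourgoin [B, Theorem 1] extended this to twisted links. See [KK] for the precise relation between the two theories.
- Boden and Rushworth [BR], extending Manturov's result for knots [Ma], proved that any virtual link diagram becomes a minimal genus diagram of the same link after some crossings are erased. They treat orientable surfaces only.
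- Boden and Nagel [BN] proved that virtually concordant classical knots are concordant, answering a question of Turaev and Kauffman. This is uniqueness up to concordance for knots over $S^2$. I know of no such result in positive genus.
- Rushworth [R1, R2] asked whether there are *ascent slice* knots: virtually slice knots for which every concordance to the unknot passes through a surface of higher genus.

### New results

A *compression body on $\Sigma$* is a 3-manifold $C$ obtained from $\Sigma\times[0,1]$ by attaching 2-handles along $\Sigma\times\{1\}$ and then possibly some 3-handles. Attaching curves may be inessential, and boundary spheres may be left uncapped. We write $\Sigma=\Sigma\times\{0\}$ and $\partial_-C=\partial C\setminus\Sigma$.

Say that $(\Sigma,L)$ *compresses to* $(F,J)$ if there is a stable concordance between them whose 3-manifold is a compression body on $\Sigma$. Call a link *c-irreducible* if it does not compress to a link on a surface of larger Euler characteristic.

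Every destabilization is a compression, so c-irreducible links are irreducible. The converse fails: the Kishino knot is non-classical but virtually slice (see [BN]).

**Theorem A.** *Every stable concordance class contains a c-irreducible link $(F,J)$, and the following hold.*

1. *(Uniqueness.) If $(F',J')$ is another c-irreducible link in the class, there is a diffeomorphism $\varphi:F'\to F$ such that $J$ and $E(\varphi)(J')$ are concordant in $E(F)\times[0,1]$.*
2. *(Descent.) Every link in the class compresses to $(F,J)$. The surface $F$ has the largest Euler characteristic and the least Euler genus in the class. A link $(\Sigma,L)$ in the class is c-irreducible exactly when $\chi(\Sigma)=\chi(F)$.*
3. *(Diagrams.) Any diagram in the class becomes a diagram of a c-irreducible link in the class after some crossings are erased. Every diagram with the fewest crossings in the class has Carter surface diffeomorphic to $F$.*

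For knots the surface is connected, so parts 1 and 2 give the following.

**Corollary 1.** *Let $K_0,K_1\subset E(\Sigma)$ be knots, where $\Sigma$ has least Euler genus in the stable concordance class of $K_0$. They are stably concordant if and only if $K_0$ is concordant in $E(\Sigma)\times[0,1]$ to $E(\varphi)(K_1)$ for some diffeomorphism $\varphi$ of $\Sigma$.*

Thus any concordance invariant of knots in the 3-manifold $E(\Sigma)$, evaluated on a least genus representative and taken modulo diffeomorphisms of $\Sigma$, is a stable concordance invariant. The free homotopy class is one example.

Capping the boundary spheres of $E(S^2)$ and $E(\mathbb{RP}^2)$ gives $S^3$ and $\mathbb{RP}^3$.

**Corollary 2.** *Let $Y=S^3$ or $\mathbb{RP}^3$. Two links in $Y$ are stably concordant if and only if they are concordant in $Y\times[0,1]$.*

**Corollary 3.** *In the oriented version:*

1. *Suppose $\Sigma$ is connected and $L\subset\Sigma\times I$ bounds disjoint discs in $W\times I$, for some compact oriented $W$ with $\partial W=\Sigma$. Then $L$ bounds disjoint discs in $H\times I$ for a handlebody $H$ with $\partial H=\Sigma$.*
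2. *Any two virtually concordant links $(\Sigma_0,L_0)$ and $(\Sigma_1,L_1)$ are concordant over a 3-manifold that has a Morse function whose level surfaces have total genus at most that of $\Sigma_0$ or $\Sigma_1$, whichever is larger. In particular, there are no ascent slice knots.*

Part 2 is consistent with the ascent concordant links of [R2]. That paper does not allow diffeomorphisms of the surface, and its basic examples differ by a Dehn twist. We allow them, as Kuperberg and Bourgoin do. The distinction does not affect sliceness.

Finally, a two-dimensional version of the method sharpens Bourgoin's theorem for isotopy and extends [BR] to non-orientable surfaces. This is the only place where we use Bourgoin's theorem.

**Theorem B.** *Any diagram of a twisted link becomes a diagram of its irreducible representative after some crossings are erased. The Carter surface of every minimal crossing diagram is the surface of the irreducible representative.*

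### Method

We lift a concordance to the cover of $W$ determined by one end. We then re-embed a neighbourhood of its shadow in a compression body. The annuli are never cut.

The idea of lifting and re-embedding comes from Boden and Nagel [BN], who embed a universal cover in the 3-ball. Turaev [T] lifts concordances to finite covers, and [BR] interprets erasure of crossings as lifting. The main technical step here is Theorem 5, which handles arbitrary surfaces and keeps the other end of the concordance on the boundary. Its engulfing step adapts a classical technique for open 3-manifolds; compare [Mc].

## 2. Preliminaries

### Compressions

Attaching further 2- or 3-handles along $\partial_-C$, or removing an interior ball, turns a compression body into a compression body. In particular, "compresses to" is transitive.

For a compact surface $S$, let $\widehat S$ be $S$ with its boundary circles capped by discs. Suppose the shadow of $L$ lies in the interior of $S\subset\Sigma$ and meets every component of $S$. Attaching 2-handles along $\partial S$ and using product annuli shows that

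$$(\Sigma,L)\text{ compresses to }(\widehat S,L).\tag{1}$$

Every destabilization has this form, after an isotopy. Destabilizing along a one-sided curve leaves an empty $\mathbb{RP}^2$.

**Lemma 1.** *Let $\Sigma$ be connected, let $C$ be a compression body on $\Sigma$, and let $F$ be a nonempty union of components of $\partial_-C$.*

*(a) We have $g(F)\le g(\Sigma)$ and $\chi(F)\ge\chi(\Sigma)$. If $\chi(F)=\chi(\Sigma)$, then the components of $\partial_-C\setminus F$ are spheres, and capping them turns $C$ into $\Sigma\times[0,1]$ with $F=\Sigma\times\{1\}$.*

*(b) If $S\subset\Sigma$ is a nonempty compact subsurface, then $\chi(\widehat S)\ge\chi(\Sigma)$. Equality implies that $S$ is connected and that its complementary components are discs.*

*Proof.* Let $F'\supset F$ be the result of surgering $\Sigma$ along the attaching curves, one at a time. A separating surgery preserves $g$, and a non-separating one lowers it by 2. Hence $g(F)\le g(F')\le g(\Sigma)$ and
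$$\chi(F)\ge 2-g(F)\ge\chi(\Sigma).$$
If equality holds, then $F$ is connected, every surgery is separating, and the other components of $F'$ are spheres. Before the 3-handles are added, $C$ is therefore $F'\times[0,1]$ with 1-handles joining its components in a tree. Capping the spheres gives $F\times[0,1]$ with balls attached along discs, which is a product.

For (b), surger along $\partial S$. In the equality case the tree is a star with centre $\widehat S$ and spheres as leaves. So the complementary components are discs. ∎

An $n$-component link has $\chi(\Sigma)\le 2n$. It follows that every link compresses to a c-irreducible link.

### Facts about 3-manifolds

For a closed connected surface $F$, a *punctured product on $F$* is $F\times[0,1]$ with finitely many open balls removed from its interior. When $F=S^2$ we also allow the 3-ball. A punctured product is a compression body. Its universal cover embeds in $S^3$, since it is a ball or a subset of $\mathbb R^2\times[0,1]$ or $S^2\times[0,1]$.

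We use the following known theorem.

**Product theorem.** *Let $N$ be a compact connected 3-manifold and $F$ a component of $\partial N$. If $\pi_1F\to\pi_1N$ is an isomorphism, then $N$ is a punctured product on $F$.*

For $F=S^2$ this is the Poincaré conjecture, proved by Perelman [MT]. For $F\ne S^2,\mathbb{RP}^2$ it is [H, Theorem 10.2] together with the Poincaré conjecture. For $F=\mathbb{RP}^2$, the double cover of $N$ is a punctured 3-sphere. Coning off its boundary gives an involution of $S^3$ with a nonempty finite fixed set. This set has two points by Smith theory, and the involution is standard by Livesay [L].

A *compressing disc* for a two-sided surface $B$ is an embedded disc meeting $B$ exactly in its boundary, which bounds no disc in $B$. Compression strictly lowers $\sum(2-\chi(B_i))^2$, where the sum is over components. So every sequence of compressions of a compact surface terminates.

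**Lemma 2.** *Let $B$ be a compact, two-sided, properly embedded surface with no compressing disc in a connected 3-manifold $M$. Then all components of $B$, and all pieces of $M$ cut along $B$, are $\pi_1$-injective in $M$.*

*Suppose one piece $X_0$ is $\pi_1$-surjective. Then the dual graph is a tree, and every other piece $X$ has an adjacent component $B_X$ of $B$ for which $\pi_1B_X\to\pi_1X$ is an isomorphism.*

*Proof.* The first statement follows from the loop theorem and van Kampen's theorem. The surjection from $\pi_1M$ to the fundamental group of the dual graph kills $\pi_1X_0$, so the graph is a tree. Also, $\pi_1M$ fixes a vertex $v_0$ of the Bass–Serre tree lying over $X_0$. The stabilizer of any other vertex $v$ fixes the path from $v$ to $v_0$, so it equals the stabilizer of the first edge of that path. ∎

**Lemma 3.** *Let $\Sigma$ be a compact, $\pi_1$-surjective boundary component of a connected 3-manifold $M$. Let $K_0\supset\Sigma$ be a compact connected 3-dimensional submanifold. There is a compact connected submanifold $K_1\supset K_0$, with $K_1\cap\partial M=K_0\cap\partial M$, in which every loop of $K_0$ based on $\Sigma$ is homotopic to a loop in $\Sigma$.*

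*Proof.* Choose finitely many generators of $\pi_1K_0$ and homotopies of them into $\Sigma$, all lying in $\Sigma\cup\operatorname{int}M$. Enlarge $K_0$ to contain these homotopies. ∎

## 3. The re-embedding theorem

In this section $M$ is a connected 3-manifold, possibly non-compact, non-orientable or reducible. For $U$ open in $M$, an embedding $e:U\to C$ is *boundary-preserving* if $e(U\cap\partial M)\subset\partial C$. Corners are smoothed without comment.

**Proposition 4.** *Let $F$ be a compact component of $\partial M$ such that $\pi_1F\to\pi_1M$ is an isomorphism, and let $K\subset M$ be compact. Then some open neighbourhood of $K\cup F$ has a boundary-preserving embedding in a punctured product on $F$ which is the identity on a collar of $F$.*

*Proof.* Choose a compact subsurface $S\subset\partial M\setminus F$ whose interior contains $K\cap(\partial M\setminus F)$.

**Step 1. We may assume that every component of $S$ has nontrivial image in $\pi_1M$.**

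Let $S'$ be a component with trivial image. Two classes in the kernel of $H_1(\partial M;\mathbb Z/2)\to H_1(M;\mathbb Z/2)$ have zero intersection number. So the intersection form of $S'$ vanishes, and $\widehat{S'}$ is a sphere. Attach 2-handles to $M$ along annuli just outside $\partial S'$, and fill the resulting boundary sphere $\widehat{S'}$ with a ball. The attaching curves are null-homotopic, so $\pi_1M$ is unchanged.

Do this for every such $S'$, delete these components from $S$, and add the new balls to $K$. Suppose the proposition holds for the enlarged manifold. Remove the images of the open balls from the target, which remains a punctured product. Restricting the embedding to a small neighbourhood of the original $K\cup F$ in $M$ then proves the proposition for $M$.

**Step 2. Engulfing.**

Choose a compact connected submanifold $K_0$ that is a neighbourhood of $K\cup F$, with $K_0\cap\partial M=F\cup S$. Choose $K_1\supset K_0$ by Lemma 3, with properly embedded frontier.

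Consider pairs $(N,\Gamma)$ of the following kind. The compact submanifold $N$, possibly disconnected, satisfies $N\cap\partial M=F\cup S$ and has properly embedded frontier $B$. The set $\Gamma\subset\operatorname{int}M$ is a finite disjoint union of arcs meeting $N$ exactly in their endpoints. We require:

> $(*)$ For every neighbourhood $O$ of $N\cup\Gamma$, there is a diffeomorphism $h$ of $M$, equal to the identity near $\partial M$, with $h(K_1)\subset O$.

The pair $(K_1,\varnothing)$ qualifies. Suppose $B$ has a compressing disc $\Delta$. Choose it transverse to $\Gamma$ and missing the endpoints of $\Gamma$. Let $Q=\Delta\times[-1,1]$ be a thin neighbourhood of it, on the side of $B$ where it lies.

If $\Delta$ lies outside $N$, pass to $(N\cup Q,\overline{\Gamma\setminus Q})$. The union only grows, so $(*)$ persists.

If $\Delta\subset N$, pass to $(N',\Gamma')=(\overline{N\setminus Q},\Gamma\cup\alpha)$, where $\alpha$ is the core arc of the 1-handle $Q$. Let $O$ be a neighbourhood of $N'\cup\Gamma'$. Squeezing $Q$ towards its core and its feet gives a diffeomorphism $s$, supported near $Q$ and away from $\Gamma\cup\partial M$, with $s(N\cup\Gamma)\subset\operatorname{int}O$. Apply $(*)$ to $s^{-1}(O)$ and compose with $s$. This proves $(*)$ for the new pair.

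Each operation compresses $B$, so we reach a pair for which $B$ has no compressing disc. Thicken $N$ slightly along $B$, keeping the same names, and add thin 1-handles around $\Gamma$. By $(*)$, after moving $K_0\subset K_1$ by a diffeomorphism fixed near $\partial M$, we may assume that $K_1$ lies in one component $V$ of the result.

Thus $V$ is a union of *blocks*, namely components of $N$ and 1-handles, glued along disjoint discs in $\operatorname{int}M$.

Let $N_0$ be the component of $N$ containing $F$. It is $\pi_1$-injective in $M$ by Lemma 2. So both maps $\pi_1F\to\pi_1N_0\to\pi_1M$ are isomorphisms. By the product theorem, $N_0$ is a punctured product on $F$.

**Step 3. Unwrapping.**

Let $\widetilde V\to V$ be the cover corresponding to $\pi_1N_0$. It is a union of covers of blocks, glued along discs. One of these, the *base block*, is a copy of $N_0$.

The group $\pi_1\widetilde V$ is the free product of the groups of its blocks and the group of its dual graph, and it is generated by the base block. Hence the dual graph is a tree, and every other block is simply connected.

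Since $K_1\subset V$, the image of $\pi_1K_0$ in $\pi_1V$ lies in $\pi_1N_0$. So the inclusion of $K_0$ lifts to an embedding in $\widetilde V$ that takes $F$ into the base block.

The lift of each component of $S$ lies in a single block. By Step 1 that block is not simply connected, so it is the base block. Thus $S\subset N_0$, and the lift is the identity near $F\cup S$.

Any other component $N_i$ of $N$ therefore misses $\partial M$, and its frontier is a closed surface. By Lemma 2 and the product theorem, $N_i$ is a punctured product. So every block of $\widetilde V$ other than the base block is a ball or the universal cover of a punctured product. In either case it embeds in $S^3$.

**Step 4. Absorbing the other blocks.**

The lift of $K_0$ lies in the union $Z$ of a finite subtree of blocks containing the base block. Let $X$ be a leaf other than the base block, and write $Z=Z'\cup_\Delta X$ with $\Delta$ a disc.

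Embed $X$ in $S^3$ with an external collar. Remove from that collar the interior of a small ball meeting $X$ exactly in $\Delta$. This embeds $X$ in a 3-ball with $\Delta$ on its boundary. Hence $Z$ embeds in $Z'\cup_\Delta B^3\cong Z'$, by a map that is the identity on $Z'$ away from a small neighbourhood of $\Delta$.

Repeating this embeds $Z$ in $N_0$ by a map equal to the identity near $F\cup S$. Its composite with the lift, restricted to the interior of $K_0$ in $M$, is the required embedding. ∎

**Theorem 5.** *Let $\Sigma$ be a compact component of $\partial M$ such that $\pi_1\Sigma\to\pi_1M$ is onto, and let $K\subset M$ be compact. There are a compression body $C$ on $\Sigma$, a connected open neighbourhood $U$ of $K\cup\Sigma$, and an embedding $e:U\to C$ such that:*

*(a) $e$ is boundary-preserving and is the identity on $\Sigma$;*

*(b) the surjections $\pi_1U\to\pi_1M$ and $e_*:\pi_1U\to\pi_1C$ have the same kernel.*

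*If $\Sigma$ is $\pi_1$-injective in $M$, then $C$ can be taken to be a punctured product.*

*Proof.* Start with a collar of $\Sigma$. As long as its frontier has a compressing disc on the outside, add a neighbourhood of that disc. This ends with a compression body $C_0\subset M$ whose frontier has components $F_1,\dots,F_r$. The frontier has no compressing disc on the inside either, because $C_0$ is obtained from $\bigsqcup F_i\times[0,1]$ by attaching 1-handles on the other side.

By Lemma 2, $\pi_1C_0\to\pi_1M$ is an isomorphism. The same lemma shows that the components of $\overline{M\setminus C_0}$ can be numbered $M_1,\dots,M_r$ so that $M_i\cap C_0=F_i$ and $\pi_1F_i\to\pi_1M_i$ is an isomorphism.

Choose a compact connected submanifold $K_0$ that is a neighbourhood of $K\cup\Sigma$, and choose $K_1$ by Lemma 3. Apply Proposition 4 to $K_1\cap M_i\subset M_i$, obtaining embeddings in punctured products $Y_i$ on $F_i$. Together with the identity of $C_0$, they give a boundary-preserving embedding $e$ of a neighbourhood of $K_1$ in the compression body
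$$C=C_0\cup Y_1\cup\dots\cup Y_r.$$
If $\Sigma$ is $\pi_1$-injective, then $C_0$ is a collar and $C$ is a punctured product.

Let $U$ be the interior of $K_0$ in $M$. A loop in $U$ based on $\Sigma$ is homotopic in $K_1$ to a loop $\gamma$ in $\Sigma$. Its image under $e$ is then homotopic to $\gamma$ in $C$. The inclusions of $C_0$ in $M$ and in $C$ are both $\pi_1$-isomorphisms. So $\gamma$ is trivial in $M$ exactly when it is trivial in $C$, which proves (b). ∎

In the oriented version $e$ preserves orientation, since $U$ is connected and $e$ is the identity near $\Sigma$.

## 4. Proof of Theorem A

### Lifting from a c-irreducible end

Consider a stable concordance over $W$ from a c-irreducible link $(\Sigma_0,L_0)$ to an arbitrary link $(\Sigma_1,L_1)$. Fix a component $\Sigma$ of $\Sigma_0$, and put $L=L_0\cap E(\Sigma)$. Then $(\Sigma,L)$ is c-irreducible, since any compression of it extends by product concordances over the other components of $\Sigma_0$.

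Let $p:M\to W$ be the cover, of the component of $W$ containing $\Sigma$, that corresponds to the image of $\pi_1\Sigma$. The surface $\Sigma$ lifts to a $\pi_1$-surjective component of $\partial M$, which we again call $\Sigma$.

Each annulus starting on $L$ deformation retracts to its initial circle. So it lifts uniquely through $E(p)$ to an annulus starting on $L\subset E(M)$. The lifted annuli are embedded and disjoint. Call their union $\widetilde A$ and their terminal link $\widetilde L$.

Let $T_1,\dots,T_m$ be the components of $p^{-1}(\Sigma_1)$ that meet the shadow of $\widetilde L$. In each $T_j$, choose a compact connected $\pi_1$-injective subsurface $S_j$ containing that part of the shadow in its interior:

- If $T_j$ is compact, take $S_j=T_j$.
- Otherwise take any large enough compact connected subsurface and add its complementary discs.

Put $S=\bigsqcup S_j$.

**Lemma 6.** *In this situation:*

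*(i) $\Sigma$ is $\pi_1$-injective in $W$;*

*(ii) $S$ is connected and $\pi_1S\to\pi_1M$ is onto;*

*(iii) $(\Sigma,L)$ compresses to $(\widehat S,\widetilde L)$, and $\chi(\widehat S)=\chi(\Sigma)$;*

*(iv) if $S$ is closed, there is a diffeomorphism $\psi:S\to\Sigma$ such that $L$ and $E(\psi)(\widetilde L)$ are concordant in $E(\Sigma)\times[0,1]$.*

*Proof.* Apply Theorem 5, taking $K$ to be the union of $S$ and the shadow of $\widetilde A$. Then $e(S)\subset\partial_-C$. Let $G$ be the union of the components of $\partial_-C$ that meet $e(S)$.

The annuli $E(e)(\widetilde A)$ show that $(\Sigma,L)$ compresses to $(G,E(e)(\widetilde L))$. By (1), this in turn compresses to $(\widehat S,\widetilde L)$. Lemma 1 and c-irreducibility give
$$\chi(\Sigma)\le\chi(G)\le\chi(\widehat S)\le\chi(\Sigma).$$
This proves (iii).

By Lemma 1(a), capping the empty spheres turns $C$ into $\Sigma\times[0,1]$ with $G=\Sigma\times\{1\}$. So $\Sigma$ is $\pi_1$-injective in $C$. By Theorem 5(b) it is $\pi_1$-injective in $M$, and hence in $W$. This proves (i).

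By Lemma 1(b), $e(S)$ is the complement of some discs in $G$. So it is connected and $\pi_1$-surjective in $C$, and Theorem 5(b) gives (ii).

If $S$ is closed, then $e(S)=G$, which gives (iv). ∎

### Part 1: uniqueness

Now suppose that both ends are c-irreducible, so that Lemma 6 applies in both directions.

By (ii), all annuli starting over a component $\Sigma$ of $\Sigma_0$ end over a single component $\Sigma'$ of $\Sigma_1$. The same holds with the ends exchanged. Hence $\Sigma\mapsto\Sigma'$ is a bijection, and the annuli starting over $\Sigma$ are exactly those ending over $\Sigma'$. By (i), both $\Sigma$ and $\Sigma'$ are $\pi_1$-injective in $W$.

Let $T=T_1\supset S$. We claim that $S=T$ and that $p:T\to\Sigma'$ is a diffeomorphism.

*Suppose first that $\Sigma$ is not a sphere.* The surface $S$ is $\pi_1$-injective in $T$. The surface $T$ is $\pi_1$-injective in $M$, because $\Sigma'$ is $\pi_1$-injective in $W$. Together with (i) and (ii), this gives
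$$\pi_1S\cong\pi_1M\cong\pi_1\Sigma.$$
This group is not free, so $S$ is closed and $S=T$. Thus $T\to\Sigma'$ is a finite cover, say of degree $d$. Since $T$ is not simply connected, $\Sigma'$ is not a sphere.

To see that $d=1$, choose a base point in $T$. The subgroup $p_*\pi_1M=p_*\pi_1T$ has index $d$ in the subgroup $\pi_1\Sigma'$ of $\pi_1W$. Let $M'$ be the cover corresponding to $\pi_1\Sigma'$. Then $p$ factors through a $d$-fold cover $q:M\to M'$.

The surface $\Sigma'$ lifts to a component of $\partial M'$ whose inclusion is a $\pi_1$-isomorphism. The map $q$ is injective on $\Sigma$, because $p$ is. So $q(\Sigma)$ is a second compact component of $\partial M'$. It is not a sphere, and its fundamental group has index $d$ in $\pi_1M'$.

Apply Theorem 5 to $(M',\Sigma')$ with $K=q(\Sigma)$. The target is a punctured product on $\Sigma'$. The image of $q(\Sigma)$ is a boundary component that is neither $\Sigma'\times\{0\}$ nor a sphere, so it is $\Sigma'\times\{1\}$. By Theorem 5(b), $q(\Sigma)$ is $\pi_1$-surjective in $M'$. Hence $d=1$.

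*Suppose next that $\Sigma$ is a sphere.* The first case, with the ends exchanged, shows that $\Sigma'$ is also a sphere. So $T\to\Sigma'$ is a diffeomorphism, and $S=T$ by construction. This proves the claim.

The claim identifies $(S,\widetilde L)$ with $(\Sigma',L_1\cap E(\Sigma'))$. Applying Lemma 6(iv) to each component of $\Sigma_0$ proves part 1.

### Part 2: descent

Any link in the class compresses to some c-irreducible link. By part 1, we can follow this compression with a product concordance to $(F,J)$. Applying Lemma 1 to each component gives the statements about $\chi$ and $g$.

A link of maximal Euler characteristic in the class is c-irreducible by definition. The converse follows from part 1.

### Part 3: diagrams

We use the following observation. Suppose $f:S\to\Sigma$ is an immersion of surfaces and $E(f)$ maps a link $\widetilde L$ bijectively onto a link $L$ with diagram $D$. Then the diagram of $\widetilde L$ is obtained from $D$ by erasing the crossings whose two strands lift over different points of $S$.

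Let $D$ be a diagram of a link $(\Sigma_1,L_1)$ in the class. Choose a stable concordance from $(F,J)$ to it, and apply Lemma 6(iii) to every component of $F$. The disjoint union of the resulting links $(\widehat S,\widetilde L)$ lies in the class and has Euler characteristic $\chi(F)$. By part 2 it is c-irreducible. By the observation, its diagram is obtained from $D$ by erasing crossings.

If $D$ has the fewest crossings in the class, then nothing is erased. So $D$ is a diagram of a c-irreducible link, on a surface diffeomorphic to $F$. Apply (1) and Lemma 1(b) to its ribbon neighbourhood. All complementary regions must be discs, so this surface is the Carter surface of $D$. ∎

## 5. Proofs of Corollaries 2 and 3

*Proof of Corollary 2.* Write $Y\supset E(\Sigma)$, with $\Sigma=S^2$ or $\mathbb{RP}^2$. By general position, a concordance in $Y\times[0,1]$ can be moved off the product arcs through the centres of the capping balls. It then gives a stable concordance.

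For the converse, let $(\Sigma,L)$ compress over $C$ to a c-irreducible link $(F,J)$. Every two-sided simple closed curve on $\Sigma$ bounds a disc. So $C$ is $\Sigma\times[0,1]$ minus the interiors of balls $B_1,\dots,B_r$, and the annuli lie in $Y\times[0,1]$. The part of $J$ over $\partial B_i$ lies on the boundary of the 4-ball $E(B_i)$, whose interior misses the annuli.

Join these 4-balls to $Y\times\{1\}$ by disjoint arcs missing the annuli. Delete the balls and thin neighbourhoods of the arcs. What remains is again $Y\times[0,1]$. Thus $L$ is concordant in $Y$ to the split union $J^\#$ of the parts of $J$ over the components of $F$. Here each part over a sphere is placed in its own ball of $Y$.

The isotopy class of $J^\#$ depends only on $(F,J)$, and not on how the components of $F$ are identified with standard surfaces. Indeed, every diffeomorphism of $\mathbb{RP}^2$ is isotopic to the identity. Every diffeomorphism of $S^2$ is isotopic to some $\varphi\in O(3)$, and $E(\varphi)$ extends over $S^3$ as the rotation $\varphi\oplus\det\varphi\in SO(4)$.

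By Theorem A(2), two stably concordant links in $Y$ compress to the same $(F,J)$. Both are therefore concordant to $J^\#$. ∎

*Proof of Corollary 3.* For part 1, lift the discs to $M\times I$, where $M$ is the cover of $W$ corresponding to the image of $\pi_1\Sigma$. Apply Theorem 5 to their shadow. This gives disjoint discs in $C\times I$ bounded by $L$. Fill every component of $\partial_-C$ with a handlebody. The result is obtained from $\Sigma\times[0,1]$ by attaching 2- and 3-handles, and its boundary is $\Sigma$. It is therefore a handlebody.

For part 2, compress both links to $(F,J)$, over compression bodies $C_0$ and $C_1$. Fill the empty components with handlebodies. Each $C_i$ is still built from a collar of $\Sigma_i$ using only 2- and 3-handles. So the total genus of its level surfaces does not increase as one moves away from $\Sigma_i$. The union $C_0\cup_F(-C_1)$ carries the required concordance. ∎

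## 6. Proof of Theorem B

Let $D$ be a diagram of $(\Sigma,L)$, and suppose this representative is reducible. Then $L$ is isotopic to a link $L'$ whose shadow misses a destabilizing curve that bounds no link-free disc. Let $S$ be the complement of an open neighbourhood of that curve, with link-free components discarded. The destabilized link is $(\widehat S,L')$, and $\chi(\widehat S)>\chi(\Sigma)$ by Lemma 1(b).

For each component $S_j$ of $S$, let $R_j$ be the cover, of the component of $\Sigma$ containing $S_j$, that corresponds to the image of $\pi_1S_j$. Then $S_j$ lifts to a $\pi_1$-surjective subsurface of $R_j$. By van Kampen's theorem, each complementary component is attached along a single circle and is a disc or a half-open annulus. So $R_j$ embeds in $\widehat S_j$ by a map that is the identity on $S_j$.

For each $j$, restrict the isotopy from $L'$ to $L$ to the sublink $L'\cap E(S_j)$, and lift it to $E(R_j)\subset E(\widehat S_j)$. Together these lifts form an isotopy in $E(\widehat S)$ from $L'$ to a link $\widetilde L$ that projects bijectively to $L$. Thus $(\widehat S,\widetilde L)$ represents the same twisted link as $(\Sigma,L)$. By the observation in the proof of Theorem A(3), its diagram is obtained from $D$ by erasing crossings.

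Now repeat. The Euler characteristic increases at each step and is at most twice the number of link components. So the process ends at an irreducible representative, which is unique by [B, Theorem 1].

If $D$ has minimal crossing number, no crossing is erased, and $D$ itself lies on the irreducible surface. Its complementary regions there are discs, since otherwise a further destabilization would be possible. Hence that surface is the Carter surface of $D$. ∎
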